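\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\vprod}[1]{\left\langle #1 \right\rangle}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}

\title[Quadratic Weyl sums of large frequency]{Quadratic Weyl sums of large frequency and the Kloosterman sums of mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

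\begin{document}

\begin{abstract}
The exact formulas for the partition function and for the coefficients of Ramanujan's mock theta functions are series of Kloosterman sums $A_c(n)$ of half-integral weight.
These sums are expected to cancel over $c\leq x$ even when $n$ is far larger than $x$, but spectral methods improve on the Weil bound only when $x$ exceeds a fixed power of $n$.
We remove this restriction when the discriminant attached to $n$ stays in one square class: a power is saved for $x\geq n^\ep$, and cancellation persists down to $x=\exp((\log n)^{2/3+\ep})$.
The main ingredient is a bound of Vinogradov's strength for Weyl sums over the roots of $\nu^2+D\equiv 0 \pmod c$, in which the frequency may be any power of the length.
We also extend the theorem of Duke, Friedlander, and Iwaniec on prime moduli to these frequencies, and we prove a quadratic analogue of Jutila's theorem on large prime factors of consecutive integers.
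\end{abstract}

\maketitle

\section{Introduction}

In 1937 Rademacher \cite{rademacher} expressed the partition function $p(n)$ as a convergent series of Bessel functions and Kloosterman sums $A_c(n)$.
The coefficients of Ramanujan's mock theta functions obey formulas of the same kind.
For the third order function $f(q)$ the formula, conjectured by Andrews and proved by Bringmann and Ono \cite{BO}, can be written as
\[
    \alpha_f(n) = \frac{2\pi}{\sqrt[4]{24n-1}} \sum_{c=1}^\infty \frac{A_c(n|f)}{c} I_{1/2}\pfrac{\pi \sqrt{24n-1}}{6c}.
\]
Recently Andersen and Anderson \cite{AA} found such a formula for each of the seventeen functions $\vartheta$ in Ramanujan's last letter.
Every Kloosterman sum in their formulas has the shape
\begin{equation} \label{eq:Ac-def}
    A_c(n|\vartheta) = \sqrt c \sum_{\substack{b\bmod 2Nc \\ b^2\equiv -d_n (4Nc)}} \xi(b) \, e\pfrac{mb}{2Nc}.
\end{equation}
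Here $e(z)=e^{2\pi i z}$, $N\leq 60$, $m\in\{1,2\}$, the positive integer $d_n$ is a linear function of $n\geq 1$, and $\xi$ is an absolutely bounded function of period $2N$.
By the formula of Selberg and Whiteman \cite{whiteman}, Rademacher's sum is the case $N=6$, $m=1$, $d_n=24n-1$, $\xi=\pfrac{12}{\cdot}/\sqrt{12}$.
Everything below applies to it as well.

The series for the mock theta functions converge because their terms cancel.
The estimate at the center of \cite{AA} is
\begin{equation} \label{eq:fixed-n}
    \sum_{c\leq x} \frac{A_c(n|\vartheta)}{c} \ll_n x^{1/2-\delta},
\end{equation}
whereas the Weil bound gives only the exponent $1/2+\ep$.
The proof follows Goldfeld and Sarnak \cite{GS} and treats $n$ as fixed.
The Linnik--Selberg conjecture, in the uniform form given by Sarnak and Tsimerman \cite{ST}, suggests that the sum is really $O((nx)^\ep)$.
If so, then a power saving over the Weil bound should hold uniformly as soon as $x\geq n^\ep$.

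What is known falls well short of this.
Ahlgren and Andersen \cite{AhA} proved that
\[
    \sum_{c\leq x} \frac{A_c(n)}{c} \ll (x^{1/6}+n^{1/4})(nx)^\ep,
\]
and later work, such as \cite{AD,sun}, lowers the exponent of $n$ and covers other multipliers.
All of these bounds come from the spectral theory of automorphic forms, and all of them are weaker than the Weil bound once $x$ is below a certain fixed power of $n$.
Our first theorem shows that only the squarefree part of $d_n$ needs to be paid for in this way.

\begin{theorem} \label{thm:kloosterman}
    For each $\ep>0$ there is a $\delta>0$ with the following property.
    Write $d_n=Dh^2$ with $D$ squarefree.
    If $x\geq \max(3,D^{1/2+\ep})$ then
    \[
        \sum_{c\leq x} \frac{A_c(n|\vartheta)}{c} \ll_\ep x^{1/2} (\log x)^3 \exp\left(-\delta \frac{(\log x)^3}{(\log nx)^2}\right).
    \]
\end{theorem}

Along a square class, for instance $24n-1=23h^2$, this saves a power of $x$ throughout the range $x\geq n^{\ep}$.
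It saves more than any power of $\log x$ for $x\geq \exp((\log n)^{2/3+\ep})$.

Theorem~\ref{thm:kloosterman} rests on an estimate for the Weyl sums
\[
    \rho_h(c) = \sum_{\substack{\nu \bmod c \\ \nu^2\equiv -D (c)}} e\pfrac{h\nu}{c},
\]
where, here and throughout, $D$ is a positive squarefree integer.
Hooley \cite{hooley-divisors} obtained a power saving in $\sum_{c\leq x}\rho_h(c)$ in 1963, and his bound has been sharpened and made more uniform many times, for example in \cite{bykovskii,DFI,DFI-weyl,GM}.
In these works the frequency $h$ is at most a fixed power of $x$.
We allow any power, and somewhat more.

\begin{theorem} \label{thm:weyl}
    For each $\ep>0$ there is a $\delta>0$ with the following property.
    Let $h$ be a nonzero integer, let $y\in \R$, and let $x\geq \max(3,D^{1/2+\ep})$.
    With $M=x+|h|+|y|$ we have
    \[
        \sum_{c\leq x} \rho_h(c) \, e\pfrac{y}{c} \ll_\ep x (\log x)^2 \exp\left(-\delta \frac{(\log x)^3}{(\log M)^2}\right).
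    \]
\end{theorem}

The corresponding sum for a linear congruence is $\sum_{c\leq x} e(y/c)$.
The saving in Theorem~\ref{thm:weyl} has the same shape as the one that Vinogradov's method gives for that sum when $y$ is large.

Duke, Friedlander, and Iwaniec \cite{DFI} proved that the roots of a fixed quadratic polynomial of negative discriminant are equidistributed modulo primes $p\leq x$.
Our next theorem lets the coefficients of the polynomial be as large as any power of $x$, provided that the splitting field is fixed.

\begin{theorem} \label{thm:primes}
    Fix $D$ and $\kappa>0$.
    As $x\to\infty$ we have
    \[
        \#\left\{(p,b) : p\leq x, \ \ b/p \in I, \ \ p\mid (b-g)^2+Dh^2\right\} = |I| \, \pi(x) + o(\pi(x)),
    \]
    uniformly over intervals $I\subseteq [0,1)$ and integers $g,h$ with $|g|\leq x^\kappa$ and $0<|h|\leq x^\kappa$.
    Moreover,
    \[
        \sum_{p\leq x} \frac{A_p(n|\vartheta)}{\sqrt p} = o(\pi(x)),
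    \]
    uniformly over those $n\leq x^\kappa$ for which $d_n$ has squarefree part $D$.
\end{theorem}

Our last theorem concerns Chebyshev's problem on large prime factors.
Hooley \cite{hooley-prime} showed that $\prod_{n\leq H}(n^2+D)$ has a prime factor exceeding $H^{11/10}$ for large $H$.
For linear polynomials much shorter ranges can be treated.
Following Ramachandra \cite{ramachandra}, Jutila \cite{jutila} used Vinogradov's method to show that the product of $H$ consecutive integers of size $M$ has a prime factor exceeding $H^{1+\delta(\log H/\log M)^2}$, for $\log M$ up to about $(\log H)^{3/2}$.
We obtain a result of the same strength for quadratic polynomials.

\begin{theorem} \label{thm:factor}
    Fix $D$.
    There is a $\delta>0$ such that the following holds for all sufficiently large integers $H$.
    Let $g$ and $h\neq 0$ be integers, put $M=H+|g|+|h|$, and suppose that $\log M \leq (\log H)^{3/2}/\log\log H$.
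    Then for at least $H/3$ of the integers $1\leq n\leq H$, the number $(n-g)^2+Dh^2$ has a prime factor greater than
    \[
        H^{1+\delta (\log H/\log M)^2}.
    \]
\end{theorem}

The case $D=h=1$ concerns the values of $n^2+1$ for $n$ in an interval $[X,X+X^\ep]$.
Letting $h$ vary, we obtain a statement about short horizontal segments of Gaussian integers off the real axis.

\begin{remark*}
    One would like Theorem~\ref{thm:kloosterman} for all $n$ and all $x\geq n^\ep$, and we do not reach this.
    The hypothesis $x\geq D^{1/2+\ep}$ is essential to our method, so the theorem gives no new range when $d_n$ is squarefree.
    Our $\delta$ is small, and for fixed $n$ the spectral bounds remain much stronger.
\end{remark*}

The proofs use no spectral theory.
As in \cite{hooley-divisors}, we parametrize the roots $\nu \bmod c$ by the primitive lattice points $(q,t)$ in an ellipse, so that $\nu/c$ equals $-\bar t/q$ plus a small smooth term.
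When $h$ is large the smooth term oscillates rapidly, and completing the sum over $t$ gives nothing.
Suppose, though, that $q$ has a prime factor $p$ of suitable size.
On a short progression of difference $q/p$ the summand is then a Kloosterman phase modulo $p$ times an unknown polynomial phase.
There are few essentially different polynomial phases on such a progression, and a high moment shows that the Kloosterman phase rarely correlates with any of them.
The shift by $q/p$ is the $q$-analogue of van der Corput's method, applied to roots of congruences by Heath-Brown \cite{HB}.
The treatment of the polynomial phase is modeled on work of Chang \cite{chang} and of Heath-Brown and Pierce \cite{HBP} on mixed character sums.

The difficulty is that too many $q$, the primes for example, have no such factor.
We overcome it by using the action of $\SL_2(\Z)$, which lets any of the linear forms $q-jt$ serve as the modulus.
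By Tur\'an's variance argument \cite{turan}, all lattice points outside a set of power-saving density have about the expected number of good choices of $j$.

The paper is organized as follows.
Section~\ref{sec:background} recalls the parametrization of the roots and states our main estimate, Theorem~\ref{thm:main}, which contains Theorem~\ref{thm:weyl}.
Assuming this estimate, we prove Theorem~\ref{thm:kloosterman} in Section~\ref{sec:kloosterman} and Theorems~\ref{thm:primes} and \ref{thm:factor} in Section~\ref{sec:primes}.
The main estimate itself is proved in Section~\ref{sec:vdc}.

\section{Roots of quadratic congruences and their Weyl sums} \label{sec:background}

We write $\tau(c)$ for the number of divisors of $c$ and $\omega(c)$ for its number of distinct prime factors.
The letters $p$ and $\ell$ denote primes.
A bar over an integer denotes its inverse modulo the relevant denominator.
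Since $D$ is squarefree, the number of roots of $\nu^2\equiv -D \pmod c$ satisfies $\rho_0(c)\leq \tau(c)$.
The Chinese remainder theorem gives
\begin{equation} \label{eq:twisted-mult}
    \rho_h(c_1c_2) = \rho_{h\bar{c_2}}(c_1) \, \rho_{h\bar{c_1}}(c_2) \qquad \text{ if } (c_1,c_2)=1.
\end{equation}

\subsection{Quadratic forms} \label{sec:forms}

Consider the positive definite forms
\[
    Q(v) = \alpha v_1^2+2\beta v_1v_2+\gamma v_2^2, \qquad \alpha,\beta,\gamma\in \Z, \quad \alpha\gamma-\beta^2=D.
\]
Let $\vprod{\cdot,\cdot}$ be the symmetric bilinear form with $\vprod{v,v}=Q(v)$.
Then
\begin{equation} \label{eq:gram}
    Q(v)Q(w)-\vprod{v,w}^2 = D\det(v,w)^2.
\end{equation}
Let $\mathcal Q_D$ contain one form from each $\SL_2(\Z)$-class, chosen so that $2|\beta|\leq \alpha\leq \gamma$.
These forms satisfy
\begin{equation} \label{eq:reduced}
    D\leq \alpha\gamma\leq \tfrac 43D \qquad \text{ and } \qquad Q(v)\geq \tfrac 12(\alpha v_1^2+\gamma v_2^2).
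\end{equation}
A class is determined by $\alpha$ and $\beta \bmod \alpha$, so for $Y>0$ we have
\begin{equation} \label{eq:form-count}
    \#\{Q\in \mathcal Q_D : \alpha\leq Y\} \leq \sum_{\alpha\leq Y}\tau(\alpha) \ll Y\log(2+Y).
\end{equation}

Given $Q\in \mathcal Q_D$ and a primitive vector $v\in \Z^2$, choose $w\in \Z^2$ with $\det(v,w)=1$ and put
\[
    c=Q(v), \qquad \nu(v) = \vprod{v,w} \bmod c.
\]
This does not depend on $w$, and $\nu(v)^2\equiv -D\pmod c$ by \eqref{eq:gram}.
Conversely, for a root $\nu \bmod c$, the form with coefficients $(c,\nu,(\nu^2+D)/c)$ is equivalent to exactly one $Q\in \mathcal Q_D$.
The pair $(c,\nu)$ arises from that $Q$ alone, and from exactly $|\Aut Q|$ vectors $v$, where $\Aut Q$ is the stabilizer of $Q$ in $\SL_2(\Z)$.

\subsection{The main estimate}

For $M\geq x\geq 3$ define
\[
    E_\delta(x,M) = \exp\left(-\delta\frac{(\log x)^3}{(\log M)^2}\right).
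\]
We let $\delta$ decrease from one line to the next.
Since $x^{-\delta}\leq E_\delta(x,M)$, any power saving can be absorbed into $E_\delta(x,M)$.
Replacing $x$ or $M$ by a fixed power of itself only changes $\delta$.
In all of the proofs we may assume that $x$ is sufficiently large.

\begin{theorem} \label{thm:main}
    Let $0<\ep\leq \frac 12$ and put $\eta=\ep/50$.
    There is a $\delta>0$, depending only on $\ep$, with the following property.
    Let $x\geq 3$ and let $K=K_0K_1$, where $K_0$ and $K_1$ are coprime positive integers, $K_1$ is squarefree, and
    \begin{equation} \label{eq:main-hyp}
        K_0\leq x^\eta, \qquad (\log x)^{\omega(K_1)}\leq x^\eta, \qquad K_1\sqrt D\leq x^{1-\ep}.
    \end{equation}
    Let $\Phi$ be a function of period $K_0$ with $|\Phi|\leq 1$.
    Let $a,h\in \Z$ with $h\neq 0$, let $y\in \R$, and let $M\geq x+|h|+|y|$.
    Then
    \begin{equation} \label{eq:main}
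        \sum_{\substack{c\leq x \\ (c,K)=1}} \Phi(c) \, e\left(\frac{a\bar c}{K}+\frac yc\right) \rho_{h\bar K}(c) \ll_\ep x(\log x)^2 E_\delta(x,M).
    \end{equation}
\end{theorem}

If $x\geq D^{1/2+\ep}$ with $\ep\leq \frac 12$, then $\sqrt D\leq x^{1-\ep}$.
Thus Theorem~\ref{thm:weyl} is the case $K=1$.

\section{From Weyl sums to Kloosterman sums} \label{sec:kloosterman}

Write $d_n=Dh^2$ with $h>0$.
For a modulus coprime to $h$, the square roots of $-d_n$ are the numbers $h\nu$ with $\nu^2\equiv -D$, so the square part of $d_n$ becomes a frequency.
The following lemma accounts for the remaining primes.
Let $\mathcal K$ be the set of positive multiples of $4N$ all of whose prime factors divide $2Nh$.
Let $B$ be the multiplicative function with $B(\ell^j)=4\ell^{\lfloor j/2\rfloor}$ for $j\geq 1$.

\begin{lemma} \label{lem:expand}
    For $K\in \mathcal K$ there are functions $\Phi_K$ of period $K$, with $\Phi_K\ll B(K)$, such that
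    \[
        \frac{A_c(n|\vartheta)}{\sqrt c} = \sum_{\substack{Kc'=4Nc \\ K\in \mathcal K, \ (K,c')=1}} \Phi_K(c') \, \rho_{2mh\bar K}(c').
    \]
\end{lemma}

\begin{proof}
    Put $C=4Nc$, and write $C=C_0C_1$, where $C_0$ is the largest divisor of $C$ composed of primes dividing $2N$.
    We may let $b$ run modulo $C$ in \eqref{eq:Ac-def} at the cost of a factor $\frac 12$.
    The Chinese remainder theorem then gives
    \[
        \frac{A_c(n|\vartheta)}{\sqrt c} = \frac 12 \sum_{\substack{b \bmod C_0 \\ b^2\equiv -d_n (C_0)}} \xi(b) \, e\pfrac{2m\bar{C_1}b}{C_0} \prod_{\ell^j\| C_1} \sigma\big(\ell^j,\bar{C/\ell^j}\big),
    \]
    where
    \[
        \sigma(\ell^j,z) = \sum_{\substack{b \bmod \ell^j \\ b^2\equiv -d_n (\ell^j)}} e\pfrac{2mzb}{\ell^j}.
    \]
    Write $\sigma(\ell^j,z)=\rho_{2mhz}(\ell^j)+\sigma'(\ell^j,z)$, and note that $\sigma'(\ell^j,z)=0$ unless $\ell\mid h$.
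    Now expand the product.
    In each term let $K$ be the product of $C_0$ and those $\ell^j$ at which $\sigma'$ was chosen, and let $c'=C/K$.
    By \eqref{eq:twisted-mult} the factors at the primes dividing $c'$ multiply to $\rho_{2mh\bar K}(c')$.
    The other factors depend only on $K$ and $c'\bmod K$, and we call their product $\Phi_K(c')$.

    If $b^2\equiv b_0^2\pmod{\ell^j}$ then $b\equiv \pm b_0\pmod{\ell^{\lceil j/2\rceil}}$.
    So every residue has at most $2\ell^{\lfloor j/2\rfloor}$ square roots modulo $\ell^j$, and the bound for $\Phi_K$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kloosterman}]
    We may assume that $\ep\leq \frac 12$, so that $\sqrt D\leq x^{1-\ep}$.
    Put $M=x+4h$, so that $\log M\ll \log nx$, and put
    \[
        S(z)=\sum_{c\leq z} \frac{A_c(n|\vartheta)}{\sqrt c}.
    \]

    We first record the Weil bound with a constant independent of $n$.
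    The square roots of a residue modulo $\ell^j$ form at most two residue classes modulo a power of $\ell$.
    Indeed, if $b_0$ is one root and $i=\min(v_\ell(2b_0),\lfloor j/2\rfloor)$, then the roots are the $b\equiv \pm b_0\pmod{\ell^{j-i}}$.
    Hence the roots modulo $4Nc$ that lie in a given class modulo $2N$ form $O(\tau(c))$ arithmetic progressions, each a coset of a subgroup of $\Z/4Nc\Z$.
    The sum of $e(2mb/4Nc)$ over such a coset vanishes unless its size divides $2m$.
    Thus $A_c(n|\vartheta)\ll \tau(c)\sqrt c$ and
    \begin{equation} \label{eq:S-trivial}
        S(z)\ll z\log 2z \qquad (z\geq 1).
    \end{equation}
    This proves the theorem if $\log M>(\log x)^{3/2}$, so we assume the contrary.

    Since $2Nh$ has $O(\log M)$ prime factors, we have
    \begin{align*}
        \sum_{K\in \mathcal K} \frac{B(K)}{K} &\leq \prod_{\ell\mid 2Nh}\big(1+O(\ell^{-1})\big) \ll (\log\log M)^{O(1)} \ll \log x, \\
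        \sum_{K\in \mathcal K} \frac{B(K)}{K^{3/4}} &\leq \prod_{\ell\mid 2Nh}\big(1+O(\ell^{-1/2})\big) \leq \exp\big(O(\sqrt{\log M})\big) = x^{o(1)}.
    \end{align*}
    Let $x^{1-\ep/4}\leq z\leq x$.
    By Lemma~\ref{lem:expand},
    \[
        S(z) = \sum_{K\in \mathcal K} \ \sum_{\substack{c'\leq 4Nz/K \\ (c',K)=1}} \Phi_K(c')\rho_{2mh\bar K}(c').
    \]
    The inner sum is trivially $\ll B(K)K^{-1}x\log x$, so the terms with $K>x^{\ep/200}$ contribute at most $x^{1-\ep/800+o(1)}$.
    For the other terms the length $x'=4Nz/K$ lies in $[x^{1-\ep/2},x]$.
    It follows that $K\leq (x')^{\ep/100}$ and $\sqrt D\leq (x')^{1-\ep/2}$.
    So Theorem~\ref{thm:main} applies with $K_1=1$ and with $\ep/2$ in place of $\ep$, and we obtain
    \[
        S(z)\ll x(\log x)^3E_\delta(x,M).
    \]
    The theorem follows by partial summation, using \eqref{eq:S-trivial} for $z<x^{1-\ep/4}$.
\end{proof}

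\section{Prime moduli and large prime factors} \label{sec:primes}

In this section $D$ and a positive integer $k$ are fixed, and implied constants may depend on them.
We study the sequences
\begin{equation} \label{eq:a-def}
    a(c) =
    \begin{cases}
        \Phi(c) \, e(y/c) \, \rho_{h\bar k}(c) & \text{ if } (c,k)=1, \\
        0 & \text{ otherwise},
    \end{cases}
\end{equation}
where $\Phi$ has period $k$, $|\Phi|\leq 1$, $y\in \R$, and $h$ is a nonzero integer.
Note that $|a(c)|\leq \tau(c)$.

\subsection{Linear and bilinear sums}

The large values of $K_1$ permitted in Theorem~\ref{thm:main} give the two estimates that a sieve requires.

\begin{lemma} \label{lem:linear}
    Let $0<\ep\leq \frac 14$.
    There is a $\delta>0$ such that, for $z\leq x$ and $M\geq x+|h|+|y|$,
    \[
        \sum_{d\leq x^{1/2-\ep}} \bigg| \sum_{\substack{c\leq z \\ d\mid c}} a(c) \bigg| \ll_\ep x(\log x)^6 E_\delta(x,M).
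    \]
\end{lemma}

\begin{proof}
    We may assume that $z\geq x^{1-\ep/2}$, since otherwise the trivial bound suffices.
    Write $c=Lc'$, where $L$ is the largest divisor of $c$ composed of primes dividing $d$.
    Then $d\mid L$, so each $L$ arises from at most $\tau(L)$ values of $d$.
    Write $L=L_0L_1$, where $L_1$ is the product of the primes that divide $L$ exactly once.
    Then $L_1\mid d$.
    We may assume that $(L,k)=1$, and \eqref{eq:twisted-mult} gives
    \[
        \rho_{h\bar k}(Lc') = \rho_{h\bar{kc'}}(L) \, \rho_{h\bar{kL}}(c').
    \]
    Opening the first factor turns the sum over $c'$ into at most $\tau(L)$ sums of the form \eqref{eq:main}, with $K_0=kL_0$, $K_1=L_1$, and length $z/L$.

    Let $\eta=\ep/50$.
    If $L_0\leq x^{\eta/3}$ and $(\log x)^{\omega(L)}\leq x^{\eta/3}$, then $z/L\geq x^{1/2}$ and \eqref{eq:main-hyp} holds with $z/L$ in place of $x$.
    These $L$ contribute
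    \[
        \ll x(\log x)^2E_\delta(x,M)\sum_{L\leq x}\frac{\tau(L)^2}{L} \ll x(\log x)^6E_\delta(x,M).
    \]
    By the trivial bound, the other $L$ contribute
    \[
        \ll x^{1-\eta/12}\log x \sum_{L\leq x}\frac{\tau(L)^2}{L}\left(L_0^{1/4}+(\log x)^{\omega(L)/4}\right).
    \]
    Comparison with an Euler product bounds the last sum by $\exp(O((\log x)^{1/4}\log\log x))$, which is $x^{o(1)}$.
\end{proof}

The next lemma follows the reduction of bilinear sums to linear sums in \cite{DFI}.

\begin{lemma} \label{lem:bilinear}
    Let $0<\ep\leq \frac 14$ and $\kappa>0$.
    There is a $\delta>0$ such that, if $|h|,|y|\leq x^\kappa$, $z\leq x$, $1\leq P\leq x^{1/3-\ep}$, $|\alpha_c|\leq \tau(c)$, and $|\beta_\ell|\leq 1$, then
    \[
        \sum_{P<\ell\leq 2P} \ \sum_{\substack{c\leq z/\ell \\ \ell\nmid c}} \alpha_c\beta_\ell \, a(\ell c) \ll_{\ep,\kappa} x(\log x)^4\big(P^{-1/2}+x^{-\delta}\big).
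    \]
\end{lemma}

\begin{proof}
    We may assume that $z\geq x^{1-\ep}$.
    For $(\ell c,k)=1$ and $\ell\nmid c$, \eqref{eq:twisted-mult} gives
    \[
        a(\ell c) = \sum_{\substack{\nu \bmod c \\ \nu^2\equiv -D(c)}} e\pfrac{h\bar{k\ell}\nu}{c} \Phi(\ell c) \, e\pfrac{y}{\ell c} \rho_{h\bar{kc}}(\ell).
    \]
    Apply the Cauchy--Schwarz inequality to the sum over the pairs $(c,\nu)$.
    Since $\sum_{c\leq x/P}\tau(c)^3\ll xP^{-1}(\log x)^7$, the square of our sum is
    \[
        \ll \frac xP(\log x)^7 \sum_{P<\ell,\ell'\leq 2P} |S_{\ell,\ell'}|,
    \]
    where $S_{\ell,\ell'}$ is the resulting sum over $c\leq z/\max(\ell,\ell')$ and $\nu$.
    Trivially $S_{\ell,\ell}\ll xP^{-1}\log x$.
    For $\ell\neq \ell'$ we have $\bar{k\ell}-\bar{k\ell'}\equiv (\ell'-\ell)\bar{k\ell\ell'} \pmod c$.
    So $S_{\ell,\ell'}$ consists of at most four sums of the form \eqref{eq:main}, with $K_0=k$, $K_1=\ell\ell'$, and frequency $h(\ell'-\ell)\neq 0$.
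    Their length is at least $\frac 12x^{2/3}$, while $K_1\leq 4x^{2/3-2\ep}$.
    Theorem~\ref{thm:main} therefore gives $S_{\ell,\ell'}\ll x^{1-2\delta}P^{-1}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:primes}}

We use the sieve of Duke, Friedlander, and Iwaniec, which we state with slightly stronger hypotheses than necessary.

\begin{proposition}[Theorem~5 of \cite{DFI}] \label{prop:dfi}
    Let $b(c)$ be a sequence with $|b(c)|\leq \tau(c)$, and put $w=x^{(\log\log x)^{-3}}$.
    Suppose that for every $\ep>0$ and $C>0$ the sums
    \[
        \sum_{d\leq x^{1/2-\ep}} \bigg|\sum_{\substack{c\leq x \\ d\mid c}} b(c)\bigg| \qquad \text{ and } \qquad \sum_{w\leq \ell<x^{1/3-\ep}} \ \sum_{\substack{c\leq x/\ell \\ \ell\nmid c}} \alpha_c\beta_\ell \, b(\ell c)
    \]
    are $O_{\ep,C}(x(\log x)^{-C})$, uniformly for $|\alpha_c|\leq \tau(c)$ and $|\beta_\ell|\leq 1$.
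    Then $\sum_{p\leq x}b(p)=o(\pi(x))$.
\end{proposition}

We claim that for each $\kappa>0$ we have
\begin{equation} \label{eq:prime-sum}
    \sum_{p\leq x}a(p)=o(\pi(x)),
\end{equation}
uniformly over the sequences \eqref{eq:a-def} with $|h|,|y|\leq x^\kappa$.
If not, then there are numbers $x_j\geq 3$ with $x_{j+1}>x_j^2$, and sequences $a_j$ with parameters at most $x_j^\kappa$, such that $|\sum_{p\leq x_j}a_j(p)|\gg \pi(x_j)$.
Let $b(c)=a_j(c)$ if $\sqrt{x_j}<c\leq x_j$, and let $b(c)=0$ if there is no such $j$.
On $[1,x]$ the sequence $b$ is a signed sum of $O(\log x)$ sequences $a_j$, each truncated at some $z\leq x$ and each with parameters at most $x^{2\kappa}$.
By Lemmas~\ref{lem:linear} and \ref{lem:bilinear} it satisfies the hypotheses of Proposition~\ref{prop:dfi}.
Taking $x=x_j$ in the conclusion gives a contradiction, and this proves \eqref{eq:prime-sum}.

In both parts of Theorem~\ref{thm:primes} we may ignore the $O(\log x)$ primes dividing $2Nh$.
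For the other primes the roots of $(b-g)^2+Dh^2$ are the residues $g+h\nu$ with $\nu^2\equiv -D\pmod p$.
Their total number is $(1+o(1))\pi(x)$ by the prime number theorem in arithmetic progressions.
For each fixed $j\neq 0$, their $j$-th Weyl sum is $\sum_{p\leq x}e(jg/p)\rho_{jh}(p)$, which is $o(\pi(x))$ by \eqref{eq:prime-sum} with $k=1$.
The first assertion now follows from the Erd\H{o}s--Tur\'an inequality.
For $p\nmid 2Nh$, Lemma~\ref{lem:expand} reads $A_p(n|\vartheta)/\sqrt p=\Phi_{4N}(p)\rho_{2mh\bar{4N}}(p)$.
So the second assertion is \eqref{eq:prime-sum} with $k=4N$. \qed

\subsection{Proof of Theorem~\ref{thm:factor}}

We follow the Chebyshev--Hooley method \cite{hooley-prime}.
Write
\[
    F(n)=(n-g)^2+Dh^2, \qquad \Lambda=\frac{(\log H)^3}{(\log M)^2},
\]
so that $(\log\log H)^2\leq \Lambda\leq \log H$.
We seek prime factors greater than $He^{\delta\Lambda}$.

We first count the $n\leq H$ for which $F(n)$ has no prime factor greater than $H$.
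Extend the valuation $v_\ell$ to $\Q(\sqrt{-D})$, let $\theta$ be a root of $F$, and let $n_0\leq H$ maximize $v_\ell(n_0-\theta)$.
Then $v_\ell(n-\theta)\leq v_\ell(n-n_0)$ for every other $n\leq H$.
Summing over $n$ and over the two roots gives
\[
    \sum_{n\leq H} v_\ell(F(n))\log \ell \leq \frac{2H\log \ell}{\ell-1}+O(\log M).
\]
The left-hand side vanishes unless $\pfrac{-D}{\ell}=1$ or $\ell\mid 2Dh$.
We have $\sum_{\ell\mid 2Dh}\ell^{-1}\log \ell\ll \log\log M$, so by Mertens' theorem in arithmetic progressions the sum over all $\ell\leq H$ is at most
\[
    (1+o(1))H\log H+O(\pi(H)\log M)\leq (1+o(1))H\log M.
\]
On the other hand, $F(n)\gg (M/\log H)^2$ whenever $|n-g|\geq H/\log H$.
Hence there are at most $(\frac 12+o(1))H$ such $n$.

The primes $p>H$ that divide $h$ affect only $O(\log M)$ values of $n$.
For $x=2^iH\leq He^{\delta\Lambda}$ with $i\geq 0$, let $\mathcal N(x)$ count the $n\leq H$ for which $F(n)$ has a prime factor $p\nmid h$ in $(x,2x]$.
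We will show that if $\delta$ is small enough then
\begin{equation} \label{eq:Nx}
    \mathcal N(x)\ll H/\log H,
\end{equation}
with an implied constant independent of $\delta$.
There are at most $1+2\delta\log H$ values of $x$, so \eqref{eq:Nx} gives $\sum_x\mathcal N(x)\leq H/10$ for small $\delta$, and the theorem follows.

Let $\mathfrak g$ be the multiplicative function on squarefree integers with $\mathfrak g(\ell)=(2\ell-1)/\ell^2$.
The upper bound sieve \cite[Lemma~6.3]{IK} provides weights $\lambda_d$, supported on squarefree $d\leq H^{1/10}$ composed of odd primes with $\pfrac{-D}{\ell}=1$, such that
\[
    \lambda_1=1, \qquad |\lambda_d|\leq 1, \qquad W(c):=\sum_{d\mid c}\lambda_d\geq 0, \qquad \sum_d\lambda_d \, \mathfrak g(d)\ll \frac{1}{\log H}.
\]
Put $U=\lceil 2^{i-1}\rceil$ and $\Psi(z)=|U^{-1}\sum_{j=1}^Ue(jz)|^2$.
Then $\Psi(z)\gg 1$ for $0\leq z\leq H/x$.
The Fourier coefficients of $\Psi$ lie in $[0,1/U]$ and are supported on $|j|<U$.
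Each $n$ counted by $\mathcal N(x)$ satisfies $n\equiv g+h\nu\pmod p$ for some root $\nu$, and the pair $(p,\nu)$ determines $n$.
Since $W(p)=1$, it follows that
\[
    \mathcal N(x)\ll \sum_{x<c\leq 2x}W(c)\sum_{\substack{\nu \bmod c \\ \nu^2\equiv -D(c)}}\Psi\pfrac{g+h\nu}{c} \leq \frac 1U\sum_{|j|<U}\bigg|\sum_{x<c\leq 2x}W(c) \, e\pfrac{jg}{c}\rho_{jh}(c)\bigg|.
\]

For the term $j=0$ we use Section~\ref{sec:forms}.
Let $\mathcal B$ be the set of $v\in \Z^2$ with $|v_1|,|v_2|\leq 2\sqrt x$.
For $Q\in \mathcal Q_D$ and $d$ in the support of $\lambda$, the congruence $Q(v)\equiv 0\pmod d$ has $\mathfrak g(d)d^2$ solutions modulo $d$.
Thus this term is at most
\[
    \frac 1U\sum_{Q\in \mathcal Q_D}\sum_{v\in \mathcal B}W(Q(v)) = \frac 1U\sum_{Q\in \mathcal Q_D}\sum_d\lambda_d\big(\mathfrak g(d)|\mathcal B|+O(d\sqrt x)\big)\ll \frac{x}{U\log H}\ll \frac{H}{\log H}.
\]
For $j\neq 0$ we apply Lemma~\ref{lem:linear} with $k=1$, $\ep=\frac 14$, and $M^3$ in place of $M$.
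These terms contribute $\ll x(\log H)^6e^{-\delta_1\Lambda}$ for some constant $\delta_1>0$.
If $\delta\leq \delta_1/2$ then this is $O(H/\log H)$, because $\Lambda\geq (\log\log H)^2$.
This proves \eqref{eq:Nx}. \qed

\section{The van der Corput approach to sums of Weyl sums} \label{sec:vdc}

It remains to prove Theorem~\ref{thm:main}.
The only deep input is Weil's bound in the following form (see \cite{bombieri}).
If $A,B\in \F_\ell[t]$ have degree at most $n$, and $A/B$ has a simple pole at some point of the projective line, then
\begin{equation} \label{eq:weil}
    \sum_{\substack{t\bmod \ell \\ B(t)\neq 0}} e\pfrac{A(t)\bar{B(t)}}{\ell}\ll n\sqrt \ell,
\end{equation}
with an absolute implied constant.

\subsection{Rational phases against polynomial phases}

Let $m$ be a squarefree multiple of a prime $p$.
We call a function $G=\prod_{\ell\mid m}G_\ell$ on $\Z$ \emph{admissible} for $(p,m)$ if
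\[
    G_p(t)=e\pfrac{\lambda\bar t}{p}, \qquad G_\ell(t)=e\pfrac{A_\ell(t)\bar{B_\ell(t)}}{\ell} \quad (\ell\neq p),
\]
where $p\nmid \lambda$ and $A_\ell,B_\ell\in \F_\ell[t]$ satisfy $\deg A_\ell\leq \deg B_\ell\leq 2$.
Each factor is taken to be zero where the inverse does not exist.

\begin{lemma} \label{lem:maximal}
    There is an absolute constant $C$ with the following property.
    Let $G$ be admissible for $(p,m)$, and let $u,k,J,T$ be positive integers with $p\nmid u$ and $2\leq J<p$.
    Put $r=2k(k+2)$ and suppose that
    \begin{equation} \label{eq:maximal-hyp}
        \frac{Cr}{\sqrt p}+\frac{(Cr)^{\omega(m)}\sqrt m\log m}{T}\leq J^{-r}.
    \end{equation}
    Define
    \[
        G^*(t)=\sup_f\bigg|\frac 1J\sum_{i=1}^JG(t+ui) \, e(f(i))\bigg|,
    \]
    where $f$ runs over the real polynomials of degree at most $k$.
    Then for any set $I$ of at most $T$ consecutive integers,
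    \[
        \sum_{t\in I}G^*(t)\ll TrJ^{-1/4},
    \]
    with an absolute implied constant.
\end{lemma}

\begin{proof}
    For $\mathbf i=(i_1,\ldots,i_{2r})\in \{1,\ldots,J\}^{2r}$ let
    \[
        G_{\mathbf i}(t)=\prod_{l=1}^rG(t+ui_l) \, \bar{G(t+ui_{l+r})}, \qquad \widehat G_{\mathbf i}(b)=\frac 1m\sum_{t\bmod m}G_{\mathbf i}(t) \, e\pfrac{-bt}{m},
    \]
    where the bar over $G$ denotes complex conjugation.
    Suppose that some value occurs exactly once in $\mathbf i$.
    By the Chinese remainder theorem, $\widehat G_{\mathbf i}(b)$ is a product of normalized sums of the form \eqref{eq:weil} with $n\ll r$, one for each $\ell\mid m$.
    For $\ell=p$ the rational function has a finite simple pole, because $J<p$ and $p\nmid u\lambda$.
    For $\ell\nmid b$ it has a simple pole at infinity.
    Bounding the remaining factors by $1$, we find an absolute constant $C_0\geq 1$ such that
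    \[
        |\widehat G_{\mathbf i}(0)|\leq \frac{C_0r}{\sqrt p}, \qquad |\widehat G_{\mathbf i}(b)|\leq (C_0r)^{\omega(m)}\sqrt{\frac{(b,m)}{m}}.
    \]
    We have $\sum_{1\leq b\leq m/2}(b,m)^{1/2}/b\ll 2^{\omega(m)}\log m$.
    So for a suitable $C$, Fourier inversion and \eqref{eq:maximal-hyp} give
    \[
        \bigg|\sum_{t\in I}G_{\mathbf i}(t)\bigg|\leq T|\widehat G_{\mathbf i}(0)|+\sum_{0<|b|\leq m/2}\frac{m}{2|b|}|\widehat G_{\mathbf i}(b)|\leq TJ^{-r}.
    \]
    The other tuples take at most $r$ distinct values, so there are at most $r^{2r}J^r$ of them.
    Expanding the power, we conclude that for every $f$,
    \begin{equation} \label{eq:moment}
        \sum_{t\in I}\bigg|\frac 1J\sum_{i=1}^JG(t+ui) \, e(f(i))\bigg|^{2r}\leq 2Tr^{2r}J^{-r}.
    \end{equation}

    Let $\mathcal F$ be the set of polynomials of degree at most $k$ with no constant term and with coefficients in $J^{-k-2}\Z\cap [0,1)$.
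    It has $J^{k(k+2)}=J^{r/2}$ elements.
    For any $f$ of degree at most $k$ there is an $f_0\in \mathcal F$ such that $f(i)-f(0)-f_0(i)$ is within $2J^{-2}$ of an integer for $1\leq i\leq J$.
    So restricting the supremum to $\mathcal F$ changes $G^*(t)$ by $O(J^{-2})$.
    We sum \eqref{eq:moment} over $\mathcal F$ and apply H\"older's inequality to obtain
    \[
        \sum_{t\in I}G^*(t)\leq T^{1-1/2r}\big(2Tr^{2r}J^{-r/2}\big)^{1/2r}+O(TJ^{-2})\ll TrJ^{-1/4}. \qedhere
    \]
\end{proof}

\subsection{The roots along a line}

Fix $Q\in \mathcal Q_D$ and integers $j$ and $q\neq 0$.
We parametrize the line $v_1-jv_2=q$ by
\[
    v(t)=(q+jt,t),
\]
and we put
\[
    c(t)=Q(v(t)), \qquad b(t)=\vprod{v(t),(j,1)}=\tfrac 12c'(t).
\]
Both $c(t)$ and $b(t)$ are polynomials in $\Z[t]$ with leading coefficient $Q(j,1)$.
The vector $v(t)$ is primitive exactly when $(t,q)=1$.

\begin{lemma} \label{lem:line}
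    Suppose that $(t,q)=(c(t),K)=1$.
    Then the congruences
    \begin{equation} \label{eq:s-system}
        st\equiv -1\pmod q, \qquad s \, c(t)+b(t)\equiv 0\pmod{qK}
    \end{equation}
    have exactly one solution $s$ modulo $qK$, and
    \[
        \frac{\bar K\nu(v(t))}{c(t)}\equiv \frac{s}{qK}+\frac{b(t)}{qKc(t)} \pmod 1.
    \]
\end{lemma}

\begin{proof}
    If $s$ satisfies the first congruence then $w=q^{-1}(s\,v(t)+(j,1))$ lies in $\Z^2$, and $\det(v(t),w)=1$.
    So the integer
    \[
        \nu=\vprod{v(t),w}=\frac{s \, c(t)+b(t)}{q}
    \]
    represents $\nu(v(t))$, and the second congruence says that $K\mid \nu$.
    Replacing $s$ by $s+q$ adds $c(t)$ to $\nu$, so this holds for exactly one class $s$ modulo $qK$.
    For that class we have $\bar K\nu\equiv \nu/K\pmod{c(t)}$, which gives the formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

All implied constants depend at most on $\ep$.
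Define
\[
    Z=x^\eta, \qquad R=x^{1/2}D^{-1/4}, \qquad k=\left\lceil\frac{\log M}{\log Z}\right\rceil, \qquad r=2k(k+2), \qquad J=\lfloor Z^{1/r}\rfloor.
\]
The last condition in \eqref{eq:main-hyp} says that
\begin{equation} \label{eq:R-large}
    R\geq Z^{25}\sqrt{K_1}.
\end{equation}
We have $r\ll (\log M/\log x)^2$.
If $r>\log Z$ then $E_\delta(x,M)\gg 1$, and \eqref{eq:main} follows from the bound $\rho_0(c)\leq \tau(c)$.
So we assume that $r\leq \log Z$.
Then $2\leq J\leq Z$ and $\log M\leq (\log x)^2$, and the quantity $E=rJ^{-1/4}$ satisfies
\[
    Z^{-1/4}\leq E\ll (\log x)E_\delta(x,M).
\]

By Section~\ref{sec:forms}, the left-hand side of \eqref{eq:main} equals
\[
    \sum_{Q\in \mathcal Q_D}\frac{1}{|\Aut Q|}\sum_{Q(v)\leq x}\varphi(v),
\]
where, with $c=Q(v)$,
\[
    \varphi(v)=\Phi(c) \, e\left(\frac{a\bar c}{K}+\frac yc+\frac{h\bar K\nu(v)}{c}\right)
\]
if $v$ is primitive and $(c,K)=1$, and $\varphi(v)=0$ otherwise.
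By \eqref{eq:reduced}, the vectors with $Q(v)\leq x$ lie in the box
\[
    \mathcal B=\{v\in \Z^2 : |v_1|\leq R_1, \ |v_2|\leq R_2\}, \qquad R_1=\sqrt{2x/\alpha}, \quad R_2=\sqrt{2x/\gamma}.
\]
Here $R_1\geq R_2$ and $R_1R_2\asymp R^2$.
The box contains $O(R^2)$ primitive vectors, since it contains at most two if $R_2<1$.
So by \eqref{eq:form-count} the forms with $\alpha\leq \sqrt D/Z$ contribute $O(xZ^{-1}\log x)$.
There are $O(\sqrt D\log x)$ other forms, and they satisfy
\begin{equation} \label{eq:R1R2}
    R\ll R_1\ll RZ^{1/2}, \qquad RZ^{-1/2}\ll R_2\ll R.
\end{equation}
It suffices to prove, for each of these forms, that
\begin{equation} \label{eq:one-form}
    \sum_{Q(v)\leq x}\varphi(v)\ll R^2E.
\end{equation}

\medskip
\noindent\emph{Step 1: choosing the direction.}
Let $\mathcal P$ be the set of primes in $(Z^9,2Z^9]$ that do not divide $hK$.
Since $hK$ has $O((\log x)^2)$ prime factors, we have $\sum_{p\in \mathcal P}1/p\asymp 1/\log x$.
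Define
\[
    \Omega(v)=\#\{(j,p) : 1\leq j\leq Z, \ p\in \mathcal P, \ p\mid v_1-jv_2\}, \qquad \mu=\lfloor Z\rfloor\sum_{p\in \mathcal P}\frac 1p\asymp \frac{Z}{\log x}.
\]
The condition $p\mid v_1-jv_2$ has density $1/p$ in $\Z^2$.
For $(j,p)\neq (j',p')$ the two conditions together have density $1/pp'$.
This is clear if $p\neq p'$, and if $p=p'$ it holds because $0<|j-j'|<p$.
Each residue class modulo $pp'$ contains $|\mathcal B|(pp')^{-2}(1+O(Z^{18}/R_2))$ points of $\mathcal B$.
Therefore, by \eqref{eq:R-large} and \eqref{eq:R1R2},
\[
    \sum_{v\in \mathcal B}(\Omega(v)-\mu)^2\ll R^2\left(\mu+\mu^2Z^{18}/R_2\right)\ll R^2\mu.
\]
The Cauchy--Schwarz inequality now gives
\[
    \sum_{Q(v)\leq x}\varphi(v)=\frac 1\mu\sum_{j\leq Z}\sum_{p\in \mathcal P} \ \sum_{\substack{Q(v)\leq x \\ p\mid v_1-jv_2}}\varphi(v)+O(R^2\mu^{-1/2}).
\]
Since $\mu^{-1/2}\ll E$, the estimate \eqref{eq:one-form} will follow if we show that each innermost sum is $O(R^2E/p)$.

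\medskip
\noindent\emph{Step 2: discarding a few lines.}
Fix $j$ and $p$, and split the sum according to the value of $q=v_1-jv_2$.
This is a multiple of $p$ with $|q|\leq V:=R_1+jR_2$.
For each $q$, the integers $t$ with $c(t)\leq x$ form a set $I$ of at most
\[
    T:=1+\lfloor 2\min(R_2,R_1/j)\rfloor
\]
consecutive integers.
By \eqref{eq:R1R2} we have
\[
    R\ll V\ll RZ, \qquad T\gg R/Z, \qquad TV\ll R^2.
\]
Call $q$ \emph{good} if
\[
    |q|>R/Z, \qquad p^2\nmid q, \qquad (q,K_1)\leq Z.
\]
The number of multiples of $p$ in $[-V,V]$ that are not good is
\[
    \ll 1+\frac{R}{pZ}+\frac{V}{p^2}+\frac{\tau(K_1)V}{pZ}\ll \frac{VE}{p},
\]
so they contribute $O(R^2E/p)$.
There are $O(V/p)$ good values of $q$, and it remains to prove for each of them that
\begin{equation} \label{eq:one-line}
    \sum_{t\in I}\varphi(v(t))\ll TE.
\end{equation}

\medskip
\noindent\emph{Step 3: factoring the summand.}
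Let $q$ be good, put $K_2=(q,K_1)$, and write
\[
    |q|K=um, \qquad u=\frac{|q|}{p}K_0K_2, \qquad m=p \, \frac{K_1}{K_2}.
\]
Then $m$ is squarefree, $(u,m)=1$, and $u\ll RZ^{-6}$.
Define
\[
    F(t)=\frac{h \, b(t)}{qKc(t)}+\frac{y}{c(t)}.
\]
Lemma~\ref{lem:line} shows that if $(t,q)=(c(t),K)=1$ then
\[
    \varphi(v(t))=\Phi(c(t)) \, e\pfrac{a\bar{c(t)}}{K} e\pfrac{hs}{qK} e(F(t)).
\]
We split the coprimality conditions, the two rational phases, and the system \eqref{eq:s-system} by the Chinese remainder theorem.
The part of \eqref{eq:s-system} at the primes dividing $u$ determines $s \bmod u$ and involves only $t\bmod u$.
The remaining part gives
\[
    s\equiv -\bar t\pmod p, \qquad s\equiv -b(t)\bar{c(t)}\pmod \ell \quad \text{ for } \ell\mid K_1/K_2.
\]
Hence for all $t\in \Z$ we have
\[
    \varphi(v(t))=G_0(t)G(t)e(F(t)),
\]
where $|G_0|\leq 1$, $G_0$ has period $u$, and $G=\prod_{\ell\mid m}G_\ell$.
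Here $G_p(t)=e(\lambda\bar t/p)$ with $p\nmid \lambda$, because $p\nmid h$.
For $\ell\neq p$, the rational function in $G_\ell$ has denominator $c(t)$, and its numerator is a linear combination of $b(t)$ and $1$.
If $c(t)$ vanishes identically modulo some such $\ell$ then \eqref{eq:one-line} is trivial.
Otherwise $G$ is admissible for $(p,m)$, since modulo $\ell$ either $c(t)$ has degree $2$ or $b(t)$ is constant.

Next we approximate $F$ by polynomials.
By \eqref{eq:gram} we have $Q(j,1)c(t)=b(t)^2+Dq^2$.
So $c(t)=Q(j,1)(t-\zeta)(t-\zeta')$ for complex conjugates $\zeta,\zeta'$ with
\[
    \im \zeta=\frac{\sqrt D \, |q|}{Q(j,1)}\gg RZ^{-3}.
\]
Here we have used that $Q(j,1)\ll \alpha Z^2+\gamma\ll \sqrt DZ^2$.
In the strip $|\im z|\leq \frac 12\im \zeta$ we therefore have
\[
    |c(z)|\geq 1, \qquad \left|\frac{b(z)}{c(z)}\right|=\frac 12\left|\frac{1}{z-\zeta}+\frac{1}{z-\zeta'}\right|\leq 1.
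\]
Thus $F$ is holomorphic and bounded by $M$ there.
Since $uJ\ll RZ^{-5}$, we have $uJ\leq \frac 12Z^{-1}\im \zeta$.
By Cauchy's estimates, for each real $t$ the Taylor polynomial $f_t$ of degree $k$ of $i\mapsto F(t+ui)$ satisfies
\begin{equation} \label{eq:taylor}
    |F(t+ui)-f_t(i)|\leq M\sum_{l>k}Z^{-l}\leq \frac 2Z \qquad (1\leq i\leq J).
\end{equation}

\medskip
\noindent\emph{Step 4: shifting.}
Replacing $t$ by $t+ui$ with $1\leq i\leq J$ changes the sum in \eqref{eq:one-line} by $O(uJ)=O(T/Z)$ and leaves $G_0$ unchanged.
We average over $i$ and use \eqref{eq:taylor} to obtain
\[
    \bigg|\sum_{t\in I}\varphi(v(t))\bigg|\leq \sum_{t\in I}\bigg|\frac 1J\sum_{i=1}^JG(t+ui) \, e(f_t(i))\bigg|+O(T/Z)\leq \sum_{t\in I}G^*(t)+O(T/Z).
\]
Finally we check \eqref{eq:maximal-hyp}, whose right-hand side is at least $1/Z$.
The first term on the left is $O(Z^{-4})$.
For the second, \eqref{eq:main-hyp} and \eqref{eq:R-large} give
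\[
    (Cr)^{\omega(m)}\leq (\log x)^{2\omega(K_1)+2}\leq Z^2(\log x)^2, \qquad \frac{\sqrt m}{T}\ll \frac{Z^{9/2}\sqrt{K_1}}{R/Z}\leq Z^{-19}.
\]
So Lemma~\ref{lem:maximal} applies and gives $\sum_{t\in I}G^*(t)\ll TE$.
This proves \eqref{eq:one-line}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
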